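\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\mcA}{\mathcal A}
\newcommand{\mcB}{\mathcal B}
\newcommand{\mcK}{\mathcal K}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title{\bf Random attractors for monotone stochastic partial differential equations with general additive noise: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Gess, Liu and R\"ockner on the existence of random attractors for monotone stochastic partial differential equations (SPDE) with general additive noise. Beyond the classical well-posedness of monotone evolution equations, it rests on one energy inequality and Fatou's lemma. The attractor is obtained directly, as the intersection of a decreasing family of compact sets. No higher order estimate, Aubin--Lions lemma or abstract criterion for attractors is used.
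\end{abstract}

\noindent AMS Subject Classification: 35B41, 60H15, 37L30, 37L55\\
\noindent Keywords: Random attractor; monotone operator; additive noise; energy inequality; porous media equation; $p$-Laplace equation.

\section{Introduction}

Random attractors were introduced in \cite{CDF97,CF94,S92} to describe the long time behaviour of SPDE path by path. After many semilinear examples, and the porous media equation in \cite{BGLR11}, Gess, Liu and R\"ockner \cite[Theorem 1.10]{GLR11} proved a general existence theorem for monotone drifts and additive noise with stationary increments. They construct an absorbing ball, derive a second estimate in a stronger norm through a sequence of auxiliary Gelfand triples, and apply the criterion of Crauel and Flandoli \cite{CF94}.

Gess \cite{G13a,G13b}, adapting a method of Carvalho, Cholewa and Dlotko \cite{CCD99}, showed that the second estimate can be avoided whenever the Gelfand triple is compact; see also \cite{CG23,GLS20}. This is the simplest route to the theorem that we know of. One bounds the solutions and their time derivatives, and the Aubin--Lions lemma gives a subsequence converging at almost every time. Continuity of the flow carries the convergence to the final time. An abstract criterion then produces the attractor, whose measurability is obtained in \cite{G13a,G13b} from continuity of the flow in the initial time.

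The proof below shortens this route in three places.
\begin{enumerate}
\item[(a)] Convergence at \emph{one} intermediate time is enough, and Fatou's lemma provides it. No regularity in time enters the compactness argument.
\item[(b)] The absorbing balls are chosen so that the flow maps them into each other. Their images are then nested compact sets, whose intersection is the attractor. It is measurable because integer initial times suffice.
\item[(c)] The flow is measurable because the solution depends continuously on the noise path. There is no need to go back to the Galerkin scheme, as is done in \cite{GLR11}.
\end{enumerate}
The estimates for all three come from the inequality \eqref{energy} below.

Subtracting the noise and proving coercivity of the resulting drift is done as in \cite{GLR11}. Propagating compactness from an intermediate time is the idea of \cite{CCD99,G13a}. Fatou's lemma is used as in (a), together with a nested family of compact sets, in the recent preprint \cite{CH26} on the two-dimensional stochastic Cahn--Hilliard equation, and we claim no priority for this device. In that equation the whole phase space is absorbed in finite time. This fails under the present hypotheses, already for the heat equation, and the balls in (b) take its place. Working with a class of slowly growing families of sets goes back to \cite{FS96}, and deducing measurability from continuity in the noise is familiar from pathwise solution theories.

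The remainder of this section contains the setting and the two theorems. They are proved in Section 2, and Section 3 gives examples.

\medskip
Let $H$ be a real separable Hilbert space and $V$ a reflexive Banach space embedded continuously and densely in $H$. We have the Gelfand triple
$$V\subseteq H\equiv H^*\subseteq V^*,$$
with duality $\la\cdot,\cdot\ra$ between $V^*$ and $V$. As $H$ is dense in $V^*$, the spaces $V^*$ and $V$ are separable. We study the equation
\begin{equation}\label{spde}
\dd X_t=A(X_t)\,\dd t+\dd N_t,\quad t\ge s,\qquad X_s=x\in H,
\end{equation}
where $A:V\to V^*$ is measurable. Throughout, $\delta,C>0$, $K\in\R$ and $\alpha$ are constants such that
\begin{equation}\label{range}
\alpha>2,\qquad\text{or}\qquad \alpha=2\ \text{ and }\ K=0.
\end{equation}
The conditions on the drift, for all $u,v,w\in V$, are:
\begin{enumerate}
\item[$(H1)$] (Hemicontinuity) $\R\ni a\mapsto\la A(u+av),w\ra$ is continuous.
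\item[$(H2)$] (Monotonicity) $2\la A(u)-A(v),u-v\ra\le C\|u-v\|_H^2$.
\item[$(H3)$] (Coercivity) $2\la A(v),v\ra+\delta\|v\|_V^\alpha\le C+K\|v\|_H^2$.
\item[$(H4)$] (Growth) $\|A(v)\|_{V^*}\le C(1+\|v\|_V^{\alpha-1})$.
\end{enumerate}

The noise $N:\R\times\Omega\to V$ is defined over a metric dynamical system $(\Omega,\F,\P,(\theta_t)_{t\in\R})$, that is, a jointly measurable group of $\P$-preserving maps of a probability space. It is assumed to satisfy:
\begin{enumerate}
\item[$(S1)$] (Stationary increments) $N_t(\omega)-N_s(\omega)=N_{t-s}(\theta_s\omega)-N_0(\theta_s\omega)$ for all $s,t,\omega$.
\item[$(S2)$] (Regularity) $N_\cdot(\omega)\in L^\alpha_{loc}(\R;V)$ for all $\omega$.
\item[$(S3)$] (Measurability) $N$ is $\mcB(\R)\otimes\F/\mcB(V)$-measurable.
\end{enumerate}

\begin{defn}
A solution of \eqref{spde} for a given $\omega$ is a path $X:[s,\infty)\to H$ such that $X-N(\omega)\in C([s,\infty);H)\cap L^\alpha_{loc}([s,\infty);V)$ and
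$$X_t=x+\int_s^tA(X_r)\,\dd r+N_t(\omega)-N_s(\omega)\quad\text{in }V^*,\qquad t\ge s.$$
\end{defn}

\begin{defn}
A continuous random dynamical system (RDS) is a jointly measurable map $(t,\omega,x)\mapsto\varphi(t,\omega)x$ from $\R_+\times\Omega\times H$ to $H$ which is continuous in $x$ and satisfies $\varphi(0,\omega)=\mathrm{id}$ and $\varphi(t+s,\omega)=\varphi(t,\theta_s\omega)\varphi(s,\omega)$.
\end{defn}

\begin{thm}\label{thm:rds}
Assume \eqref{range}, $(H1)$--$(H4)$ and $(S1)$--$(S3)$. For all $s,x,\omega$, equation \eqref{spde} has a unique solution $t\mapsto S(t,s;\omega)x$. For $s\le r\le t$ and $h\in\R$,
\begin{equation}\label{flow}
S(t,s;\omega)=S(t,r;\omega)S(r,s;\omega),\qquad S(t,s;\theta_h\omega)=S(t+h,s+h;\omega),
\end{equation}
and $\varphi(t,\omega):=S(t,0;\omega)$ is a continuous RDS.
\end{thm}

For nonempty sets $B,B'\subseteq H$ we write $d(x,B')=\inf_{y\in B'}\|x-y\|_H$ and $d(B,B')=\sup_{x\in B}d(x,B')$.

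\begin{defn}
A random attractor for $\varphi$ is a family of nonempty compact sets $\mcA(\omega)\subseteq H$ such that $\omega\mapsto d(x,\mcA(\omega))$ is $\F$-measurable for every $x\in H$ and, for $\P$-a.a.\ $\omega$,
\begin{enumerate}
\item[(i)] $\varphi(t,\omega)\mcA(\omega)=\mcA(\theta_t\omega)$ for all $t\ge0$;
\item[(ii)] $d(\varphi(t,\theta_{-t}\omega)B,\mcA(\omega))\to0$ as $t\to\infty$, for all nonempty bounded $B\subseteq H$.
\end{enumerate}
\end{defn}

A random attractor is almost surely unique \cite{C99}. Its existence requires two more conditions.
\begin{enumerate}
\item[$(H5')$] (Compactness) The embedding $V\subseteq H$ is compact.
\item[$(S4)$] (Subexponential growth) For $\P$-a.a.\ $\omega$ and all $\varepsilon>0$, $\|N_t(\omega)\|_V=o(e^{\varepsilon|t|})$ as $|t|\to\infty$.
\end{enumerate}

\begin{thm}\label{thm:main}
Assume \eqref{range}, $(H1)$--$(H4)$, $(H5')$ and $(S1)$--$(S4)$. Then the RDS $\varphi$ generated by \eqref{spde} has a compact random attractor.
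\end{thm}

\begin{rem}
(1) Theorem \ref{thm:main} contains \cite[Theorem 1.10]{GLR11}. The only difference in the hypotheses is that $(H5')$ replaces their condition $(H5)$. The latter asks for an intermediate space into which $V$ embeds continuously and which embeds compactly into $H$, together with further estimates on $A$ and $N$. In particular it implies $(H5')$. That compactness of the embedding suffices was first observed in \cite{G13a,G13b}.

(2) The proof gives invariance on a $\theta$-invariant set of full measure, and $\F$ need not be complete. For $\alpha>2$, condition $(S4)$ can be dropped; see Remark \ref{rem:super}.
\end{rem}

Here is the plan of the proof. The energy inequality yields closed balls $D_t(\omega)$ with $S(t,s;\omega)D_s(\omega)\subseteq D_t(\omega)$. It also bounds solutions in $L^\alpha([s,t];V)$, which by Fatou's lemma makes $S(t,s;\omega)D_s(\omega)$ precompact. The attractor is
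$$\mcA(\omega)=\bigcap_{s<0}\overline{S(0,s;\omega)D_s(\omega)}.$$

\section{Proofs of the main theorems}

The one result on evolution equations that we quote is the classical existence theorem for monotone operators, with the accompanying chain rule. See \cite{L69}, or \cite[Theorems 4.2.4 and 4.2.5]{PR07} with zero diffusion coefficient.

\begin{prp}\label{prp:lions}
Let $I=[s,T]$ and let $G:I\times V\to V^*$ be measurable, with $G(t,\cdot)$ satisfying $(H1)$ and $(H2)$ for every $t$. Suppose that for some $c,c'>0$ and some nonnegative $g\in L^1(I)$,
$$2\la G(t,v),v\ra\le g_t-c\|v\|_V^\alpha,\qquad \|G(t,v)\|_{V^*}\le g_t^{(\alpha-1)/\alpha}+c'\|v\|_V^{\alpha-1}.$$
Then for each $z\in H$ there is exactly one $Z\in C(I;H)\cap L^\alpha(I;V)$ with $Z_t=z+\int_s^tG(r,Z_r)\,\dd r$ for all $t\in I$.

Moreover, if $Y\in C(I;H)\cap L^\alpha(I;V)$ has a derivative $Y'\in L^{\alpha/(\alpha-1)}(I;V^*)$, then $\|Y\|_H^2$ is absolutely continuous with derivative $2\la Y',Y\ra$.
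\end{prp}

\subsection{Proof of Theorem \ref{thm:rds}}

\begin{lem}\label{lem:coercive}
There are constants $\lambda,M>0$ such that for all $v,w\in V$,
\begin{equation}\label{coercive}
2\la A(v+w),v\ra+\lambda\big(1+\|v\|_H^2+\|v\|_V^\alpha\big)\le M\big(1+\|w\|_V^\alpha\big).
\end{equation}
\end{lem}

\begin{proof}
Put $u=v+w$. By \eqref{range}, the term $K\|u\|_H^2$ is either zero or of lower order than $\|u\|_V^\alpha$. Hence $(H3)$, $(H4)$ and Young's inequality give
\begin{align*}
2\la A(u),u-w\ra&\le-\delta\|u\|_V^\alpha+K\|u\|_H^2+C+2C\big(1+\|u\|_V^{\alpha-1}\big)\|w\|_V\\
&\le-\tfrac\delta2\|u\|_V^\alpha+C_1\big(1+\|w\|_V^\alpha\big).
\end{align*}
Since $\alpha\ge2$, we also have $1+\|v\|_H^2+\|v\|_V^\alpha\le C_2(1+\|u\|_V^\alpha+\|w\|_V^\alpha)$. Take $\lambda=\delta/(2C_2)$ and $M=C_1+\delta/2$.
\end{proof}

Let $I=[s,T]$, $z\in H$ and $w\in L^\alpha(I;V)$. By \eqref{coercive} and $(H4)$, Proposition \ref{prp:lions} applies to $G(t,v)=A(v+w_t)$, with $g$ a multiple of $f:=M(1+\|w\|_V^\alpha)$. So there is a unique solution $Z$ of
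\begin{equation}\label{pde}
Z_t=z+\int_s^tA(Z_r+w_r)\,\dd r,\qquad t\in I.
\end{equation}
Differentiating $e^{\lambda t}\|Z_t\|_H^2$ and inserting \eqref{coercive}, we obtain the energy inequality
\begin{equation}\label{energy}
e^{\lambda t}\|Z_t\|_H^2+\lambda\int_s^te^{\lambda r}\big(1+\|Z_r\|_V^\alpha\big)\,\dd r\le e^{\lambda s}\|z\|_H^2+\int_s^te^{\lambda r}f_r\,\dd r.
\end{equation}

\begin{lem}\label{lem:cont}
The map $(z,w)\mapsto Z$ is continuous from $H\times L^\alpha(I;V)$ to $C(I;H)$.
\end{lem}

\begin{proof}
Let $(z^k,w^k)\to(z,w)$, and put $U^k=Z^k+w^k$ and $U=Z+w$. By \eqref{energy} and $(H4)$, the sequence $A(U^k)-A(U)$ is bounded in $L^{\alpha/(\alpha-1)}(I;V^*)$. As $Z^k-Z=(U^k-U)-(w^k-w)$, condition $(H2)$ gives
$$\frac{\dd}{\dd t}\|Z^k-Z\|_H^2\le2C\|Z^k-Z\|_H^2+2C\|w^k-w\|_H^2+2\|A(U^k)-A(U)\|_{V^*}\|w^k-w\|_V.$$
The last two terms tend to $0$ in $L^1(I)$ by H\"older's inequality. Gronwall's lemma finishes the proof.
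\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:rds}.}
A path $X$ solves \eqref{spde} exactly when $Z=X-N(\omega)$ solves \eqref{pde} for every $T$, with $z=x-N_s(\omega)$ and $w=N(\omega)$. This gives existence, uniqueness and, by Lemma \ref{lem:cont}, continuity in $x$. By $(S1)$,
\begin{equation}\label{shift}
N_t(\theta_h\omega)-N_{t+h}(\omega)\quad\text{does not depend on }t.
\end{equation}
Equation \eqref{spde} involves only increments of $N$, so both identities in \eqref{flow} follow from uniqueness. They imply the cocycle property of $\varphi$.

The map $\omega\mapsto N(\omega)\in L^\alpha([0,T];V)$ is measurable: this space is separable, and the distance from $N(\omega)$ to a fixed element is measurable by $(S3)$ and Tonelli's theorem. By Lemma \ref{lem:cont}, $\varphi(t,\omega)x-N_t(\omega)$ is a continuous function of $(t,\,x-N_0(\omega),\,N(\omega))$ for $t\in[0,T]$. Hence $\varphi$ is jointly measurable.
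\qed

\subsection{Proof of Theorem \ref{thm:main}}

From now on $w=N(\omega)$, so that $f_r=M(1+\|N_r(\omega)\|_V^\alpha)$. We omit $\omega$ when it is fixed, and set $\|v\|_V=\infty$ for $v\in H\setminus V$.

\begin{lem}\label{lem:compact}
For every $\omega$ and $s<t$, the map $S(t,s)$ sends bounded subsets of $H$ to precompact ones.
\end{lem}

\begin{proof}
Let $(x_k)$ be bounded in $H$ and $Z^k_r=S(r,s)x_k-N_r$. By Fatou's lemma and \eqref{energy},
$$\int_s^t\liminf_{k\to\infty}\|Z^k_r\|_V^\alpha\,\dd r\le\liminf_{k\to\infty}\int_s^t\|Z^k_r\|_V^\alpha\,\dd r<\infty.$$
So there is a time $r\in(s,t)$ at which a subsequence of $(Z_r^k)$ is bounded in $V$. By $(H5')$, along a further subsequence $S(r,s)x_k$ converges in $H$. Since $S(t,r)$ is continuous, $S(t,s)x_k=S(t,r)S(r,s)x_k$ converges as well.
\end{proof}

Let $\Omega_0$ be the set of $\omega$ with $\int_{-\infty}^0e^{\lambda r}f_r\,\dd r<\infty$. It is measurable by $(S3)$, $\theta$-invariant by \eqref{shift} and $(S2)$, and of full measure by $(S4)$ and $(S2)$. For $\omega\in\Omega_0$ define
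$$\rho_t^2=\int_{-\infty}^te^{-\lambda(t-r)}f_r\,\dd r,\qquad D_t=\{x\in H:\ \|x-N_t\|_H\le\rho_t\}.$$
Call a family $(B_s)_{s\in\R}$ of nonempty subsets of $H$ \emph{admissible for $\omega$} if
$$e^{\lambda s}\sup_{x\in B_s}\|x-N_s(\omega)\|_H^2\to0\qquad\text{as }s\to-\infty.$$
The family $(D_s)$ is admissible, since $e^{\lambda s}\rho_s^2$ is the tail of a convergent integral.

\begin{lem}\label{lem:balls}
Let $\omega\in\Omega_0$ and $t\in\R$.
\begin{enumerate}
\item[(i)] $S(t,s)D_s\subseteq D_t$ for all $s\le t$.
\item[(ii)] If $(B_s)$ is admissible, then $S(t,s)B_s\subseteq D_t$ for all sufficiently negative $s$.
\end{enumerate}
\end{lem}

\begin{proof}
Dropping the $V$-norm in \eqref{energy} leaves
$$e^{\lambda t}\big(\|S(t,s)x-N_t\|_H^2-\rho_t^2\big)\le e^{\lambda s}\big(\|x-N_s\|_H^2-\rho_s^2\big)-\big(e^{\lambda t}-e^{\lambda s}\big).$$
The right-hand side is nonpositive for $x\in D_s$. For an admissible family it tends to $-e^{\lambda t}<0$ as $s\to-\infty$, uniformly in $x\in B_s$.
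\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
For $\omega\in\Omega_0$ and $s<t$ put
$$\mcK_{t,s}=\overline{S(t,s)D_s},\qquad \mcA_t=\bigcap_{s<t}\mcK_{t,s}.$$
The sets $\mcK_{t,s}$ are nonempty and compact by Lemma \ref{lem:compact}. By Lemma \ref{lem:balls}(i) they lie in $D_t$ and decrease as $s\downarrow-\infty$. Therefore any sequence $x_k\in\mcK_{t,s_k}$ with $s_k\to-\infty$ has a limit point in $\mcA_t$. In particular, $\mcA_t$ is a nonempty compact subset of $D_t$, and
\begin{equation}\label{nested}
d(\mcK_{t,s},\mcA_t)\to0\qquad\text{as }s\to-\infty.
\end{equation}
We show that $\mcA(\omega):=\mcA_0(\omega)$, extended by $\{0\}$ outside $\Omega_0$, is a random attractor.

\smallskip
\emph{Attraction.} Let $(B_s)$ be admissible and $r<t$. By Lemma \ref{lem:balls}(ii), for all sufficiently negative $s$ we have $S(t,s)B_s\subseteq S(t,r)D_r\subseteq\mcK_{t,r}$. Letting $r\to-\infty$ and using \eqref{nested}, we get
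\begin{equation}\label{attract}
d(S(t,s)B_s,\mcA_t)\to0\qquad\text{as }s\to-\infty.
\end{equation}
For every $\omega\in\Omega_0$ as in $(S4)$, all constant bounded families $B_s=B$ are admissible. Since $\varphi(t,\theta_{-t}\omega)=S(0,-t;\omega)$, the set $\mcA$ attracts all bounded sets.

\smallskip
\emph{Invariance.} Let $s<r\le t$. Continuity and compactness give $S(t,r)\mcK_{r,s}=\mcK_{t,s}$, whence $S(t,r)\mcA_r\subseteq\mcA_t$. Conversely, any $y\in\mcA_t$ can be written as $S(t,r)x_k$ with $x_k\in\mcK_{r,r-k}$ for each $k\ge1$. A limit point $x\in\mcA_r$ of $(x_k)$ satisfies $S(t,r)x=y$. Thus
\begin{equation}\label{invariant}
S(t,r)\mcA_r=\mcA_t.
\end{equation}

Next fix $h\in\R$ and put $B_s=\mcA_{s-h}(\theta_h\omega)\subseteq D_{s-h}(\theta_h\omega)$. By \eqref{shift}, this family is admissible for $\omega$. By \eqref{flow} and \eqref{invariant}, it satisfies $S(t,s;\omega)B_s=B_t$. So \eqref{attract} forces
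$$\mcA_{t-h}(\theta_h\omega)\subseteq\mcA_t(\omega).$$
Replacing $(\omega,t,h)$ by $(\theta_h\omega,t-h,-h)$ gives the opposite inclusion. Taking $h=t$, we conclude that
$$\varphi(t,\omega)\mcA(\omega)=\mcA_t(\omega)=\mcA(\theta_t\omega),\qquad t\ge0,\ \omega\in\Omega_0.$$

\smallskip
\emph{Measurability.} Let $(e_j)$ be a dense sequence in the closed unit ball of $H$. By \eqref{nested} and continuity of the flow, for $x\in H$ and $\omega\in\Omega_0$,
$$d(x,\mcA(\omega))=\lim_{n\to\infty}\ \inf_{j}\big\|x-\varphi(n,\theta_{-n}\omega)\big(N_{-n}(\omega)+\rho_{-n}(\omega)e_j\big)\big\|_H,$$
where $n$ runs through $\N$. The right-hand side is $\F$-measurable.
\qed

\begin{rem}\label{rem:super}
If $\alpha>2$, then $(S4)$ is not needed and the attractor attracts all of $H$. Indeed, by \eqref{coercive} the function $y_t=\|Z_t\|_H^2$ satisfies $y'\le f-cy^{\alpha/2}$ for some $c>0$. Hence $q_t=y_t-\int_s^tf_r\,\dd r$ is nonincreasing, and $(q^{1-\alpha/2})'\ge c(\alpha/2-1)$ as long as $q>0$. It follows that for every initial value and $t>s$,
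$$\|Z_t\|_H^2\le\big(c(\alpha/2-1)(t-s)\big)^{-2/(\alpha-2)}+\int_s^tf_r\,\dd r.$$
So $S(r,s)H$ is bounded for $s<r<t$, and $S(t,s)H=S(t,r)S(r,s)H$ is precompact by Lemma \ref{lem:compact}. The preceding proof now applies with $\Omega_0=\Omega$ and $D_t=H$, every family being counted as admissible. In the measurability step one uses a dense sequence in $H$. This is the type of situation met in \cite{CH26}.
\end{rem}

\section{Applications to concrete SPDE}

Let $\Lambda\subseteq\R^d$ be open and bounded, and let $N$ satisfy $(S1)$--$(S4)$. For instance, $N_t=\sum_{j=1}^m\beta_j(t)v_j$ is allowed, where $v_j\in V$ and the $\beta_j$ are independent two-sided fractional Brownian motions or L\'evy processes with finite mean, realized on their canonical space. Infinite-dimensional examples are given in \cite[Section 3]{GLR11}. The examples below only illustrate the hypotheses; for results on these equations with rougher Wiener or L\'evy noise, see \cite{G13b,GLS20}.

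\begin{exa}[Stochastic porous media equation]
Let $r>1$, $\eta\in\R$, $V=L^{r+1}(\Lambda)$, $H=(W_0^{1,2}(\Lambda))^*$, and consider
$$\dd X_t=\big(\Delta(|X_t|^{r-1}X_t)+\eta X_t\big)\,\dd t+\dd N_t.$$
Conditions $(H1)$--$(H4)$ hold with $\alpha=r+1$ by \cite[Example 4.1.11]{PR07}, the linear term being of lower order. Condition $(H5')$ holds because $V\subseteq L^2(\Lambda)$ and $L^2(\Lambda)\subseteq H$ is compact. So there is a random attractor, and the noise need not have any spatial derivatives.
\end{exa}

\begin{exa}[Stochastic $p$-Laplace and reaction-diffusion equations]
Let $p\ge2$, $V=W_0^{1,p}(\Lambda)$, $H=L^2(\Lambda)$, let $b:\R\to\R$ be Lipschitz continuous, and consider
$$\dd X_t=\big(\operatorname{div}(|\nabla X_t|^{p-2}\nabla X_t)+b(X_t)\big)\,\dd t+\dd N_t.$$
Conditions $(H1)$--$(H4)$ hold with $\alpha=p$ by \cite[Example 4.1.9]{PR07} and the Lipschitz bound on $b$. Condition $(H5')$ is Rellich's theorem. Hence there is a random attractor for $p>2$.

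For $p=2$, assume in addition that $a\,b(a)\le\eta a^2+C$ for all $a\in\R$, with $\eta$ smaller than the first Dirichlet eigenvalue of $-\Delta$. Poincar\'e's inequality then gives $(H3)$ with $K=0$, and Theorem \ref{thm:main} applies again.
\end{exa}

\begin{thebibliography}{99}

\bibitem{BGLR11} W.-J. Beyn, B. Gess, P. Lescot and M. R\"ockner, The global random attractor for a class of stochastic porous media equations, \emph{Comm. Partial Differential Equations} 36 (2011), 446--469.

\bibitem{CG23} Q. Cao and H. Gao, Random attractors for locally monotone stochastic partial differential equations with linear multiplicative fractional noise, arXiv:2311.17658.

\bibitem{CCD99} A. N. Carvalho, J. W. Cholewa and T. Dlotko, Global attractors for problems with monotone operators, \emph{Boll. Unione Mat. Ital. Sez. B} (8) 2 (1999), 693--706.

\bibitem{C99} H. Crauel, Global random attractors are uniquely determined by attracting deterministic compact sets, \emph{Ann. Mat. Pura Appl.} 176 (1999), 57--72.

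\bibitem{CDF97} H. Crauel, A. Debussche and F. Flandoli, Random attractors, \emph{J. Dynam. Differential Equations} 9 (1997), 307--341.

\bibitem{CF94} H. Crauel and F. Flandoli, Attractors for random dynamical systems, \emph{Probab. Theory Related Fields} 100 (1994), 365--393.

\bibitem{FS96} F. Flandoli and B. Schmalfuss, Random attractors for the 3D stochastic Navier--Stokes equation with multiplicative white noise, \emph{Stochastics Stochastics Rep.} 59 (1996), 21--45.

\bibitem{G13a} B. Gess, Random attractors for singular stochastic evolution equations, \emph{J. Differential Equations} 255 (2013), 524--559; arXiv:1111.0205.

\bibitem{G13b} B. Gess, Random attractors for degenerate stochastic partial differential equations, \emph{J. Dynam. Differential Equations} 25 (2013), 121--157; arXiv:1206.2329.

\bibitem{GLR11} B. Gess, W. Liu and M. R\"ockner, Random attractors for a class of stochastic partial differential equations driven by general additive noise, \emph{J. Differential Equations} 251 (2011), 1225--1253; arXiv:1010.4641 (whose numbering we use).

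\bibitem{GLS20} B. Gess, W. Liu and A. Schenke, Random attractors for locally monotone stochastic partial differential equations, \emph{J. Differential Equations} 269 (2020), 3414--3455; arXiv:1908.03539.

\bibitem{L69} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

\bibitem{PR07} C. Pr\'ev\^ot and M. R\"ockner, \emph{A Concise Course on Stochastic Partial Differential Equations}, Lecture Notes in Math. 1905, Springer, Berlin, 2007.

\bibitem{S92} B. Schmalfuss, Backward cocycles and attractors of stochastic differential equations, in: \emph{International Seminar on Applied Mathematics -- Nonlinear Dynamics: Attractor Approximation and Global Behaviour}, Dresden, 1992, 185--192.

\bibitem{CH26} \emph{Random attractor and pathwise structure of the $\Phi^4_2$ measure for the 2D conservative stochastic Cahn--Hilliard equation}, preprint, arXiv:2612.09500 (2026).

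\end{thebibliography}

\end{document}
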